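# Pyknotic Sets Become Light in the Solovay Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be inaccessible. We show that the topos of $\kappa$-pyknotic sets is equivalent to the category of those light condensed sets of the Solovay model which are definable over the ground model and have a well-orderable presentation. Its embedding into all definable light condensed sets is fully faithful on unbounded derived categories and on hypercomplete $\infty$-topoi, and so preserves every cohomology and $\mathrm{Ext}$ group. This gives a positive answer to Bannister and Basak's question of whether a single model of set theory can contain the information carried by pyknotic sets. The main new tool is an amalgamation theorem for integer combinations of ultrafilters on product forcings.

## Foreword

There are two ways to tame a large compact space. One can cover it by an extremally disconnected space, or one can collapse cardinals until it is metrisable. The first is the starting point of condensed mathematics, and the second is a standard move in set theory. This paper shows that the second loses nothing that the first records.

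We assume familiarity with sheaves, derived categories and iterated forcing. The properties of the Solovay model that we need are collected in Fact 2.2.

## 1 Introduction

The pyknotic sets of Barwick–Haine [BH], a size-bounded form of the condensed sets of Clausen–Scholze [Sch1], are the sheaves on Stone spaces of size below an inaccessible $\kappa$. We write $\mathbf{Pyk}$ for this topos. Clausen and Scholze have since also developed *light* condensed sets, which are sheaves on metrisable Stone spaces (see [RC]).

Bergfalk, Lambie-Hanson and Šaroch [BLS] interpreted condensed sets as systems of names over all forcing extensions. Bannister and Basak [BB] then asked whether one model of set theory can contain all of this information and serve as a setting for the proofs of condensed mathematics. Their candidate is the Solovay model $W=V(\mathbb R)$ of the Levy collapse of $\kappa$. They constructed an inverse image functor
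$$\Lambda\colon\mathbf{Pyk}\to\mathbf{VD}$$
into the topos of $V$-definable sets of $W$, and used it to reprove the Clausen–Scholze solution of the Whitehead problem.

The functor $\Lambda$ forgets a great deal. For example, it inverts the map from the discrete space $\mathbb N\sqcup\{\infty\}$ to the convergent sequence $\mathbb N\cup\{\infty\}$. In fact no inverse image functor from $\mathbf{Pyk}$ to a Boolean topos is fully faithful (Proposition 6.1), so some structure must be retained. We show that the light condensed structure is exactly what is needed.

Let $\mathbf{LVD}$ be the topos of $V$-definable light condensed sets of $W$, with $V$-definable maps. Call such an object **well-presented** if, in $W$, it is a coequaliser
$$\coprod_{j\in J}T_j\rightrightarrows\coprod_{i\in I}S_i\to X$$
where the $S_i,T_j$ are closed subsets of $2^\omega$ and $I,J$ are well-orderable. Call it **countably presented** if $I,J$ can be taken countable. The presentation is *not* required to be $V$-definable. Under the axiom of choice every light condensed set would be well-presented.

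**Theorem A.** *There is a geometric morphism $\mathbf{LVD}\to\mathbf{Pyk}$ whose inverse image functor $X\mapsto X^\sharp$ has the following properties.*

1. *The underlying set $X^\sharp(*)$ is naturally isomorphic to $\Lambda(X)$.*
2. *It is an equivalence from $\mathbf{Pyk}$ onto the full subcategory of well-presented objects.*
3. *It restricts to an equivalence between pyknotic sets presented by fewer than $\kappa$ Stone spaces and countably presented objects.*

The pyknotic sets in (3) are the condensed sets of the universe $V_\kappa$. The objects on the other side are classical: they are quotients of locally compact Polish spaces by equivalence relations given as countable unions of compact sets.

**Theorem B.** *The functor $\sharp\colon D(\mathbf{Ab}_{\mathbf{Pyk}})\to D(\mathbf{Ab}_{\mathbf{LVD}})$ is fully faithful. Its essential image consists of the complexes with well-presented cohomology sheaves. In particular*
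$$H^n(X,A)\cong H^n(X^\sharp,A^\sharp),\qquad \mathrm{Ext}^n(A,A')\cong\mathrm{Ext}^n(A^\sharp,A'^\sharp)$$
*for all pyknotic sets $X$ and pyknotic abelian groups $A,A'$. The induced functor between the hypercomplete $\infty$-topoi is also fully faithful.*

Theorem B does not follow formally from Theorem A. The Solovay model has many new covers, and the extremally disconnected spaces of $V$ are no longer projective there. To show that they remain acyclic, one would like to extend compatible ultrafilters on the faces of a product forcing to the whole product. With three factors this is already impossible: ultrafilters on the pairwise products of three Cohen forcings can assert $x<y$, $y<z$ and $z<x$. Theorem 4.1 shows that it becomes possible for integer combinations of ultrafilters, with a bound on the number of terms.

Several earlier results are related. The interpretation of compact spaces in forcing extensions is treated in [Zap] and [BLS]. The argument of [BB, Proposition 5.2] gives the case of countable discrete sets in Theorem A(3). Kanovei [Kan, §15] treats definable $\sigma$-compact subsets of Baire space. Comparing two mutually generic copies of an object is the basic technique in the theory of pinned equivalence relations [LZ]. Our induction on links is modelled on the usual proof that joins are highly connected. The use of norm bounds to pass from points to sheaves is familiar from [Sch1, Sch2].

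Section 2 constructs $\sharp$, and section 3 proves Theorem A. Section 4 proves the amalgamation theorem, from which section 5 deduces Theorem B. Section 6 gives a transfer principle from light to pyknotic $\mathrm{Ext}$ groups and a choice principle for $W$.

## 2 Preliminaries

**Definition 2.1 (conventions).**

- $V\models ZFC$, $\kappa$ is inaccessible, $G$ is $V$-generic for $Coll(\omega,<\kappa)$, and $W=V(\mathbb R)$ is computed in $V[G]$.
- **Small** means of size $<\kappa$. The topos $\mathbf{Pyk}$ consists of the sheaves on small Stone spaces of $V$ for finite jointly surjective covers. The extremally disconnected spaces are projective generators.
- $\mathrm{Clop}(S)$ is the clopen algebra of $S$. The **absolute** $\mathscr A(S)$ is the Stone space of its completion.
- A **small extension** is a model $M=V[h]$, where $h\in W$ is $V$-generic for a small poset. We write $\mathbf{Pyk}^M$ for the pyknotic sets of $M$.
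- A set is **$M$-definable** if it is definable in $V[G]$ from parameters in $M$ and a predicate for $V$.

As in [BB], reflection makes definability precise, and homogeneity lets us regard categories of $V$-definable objects as living in $V$.

### 2.1 Definability in the Solovay Model

**Fact 2.2** (see [Sol] and [Jech, Chapter 26]). *Let $M$ be a small extension and $\mathbb P\in M$ a small poset.*

1. *$W\models ZF+DC$. Small sets of $M$ are countable in $W$, and each condition of $\mathbb P$ lies in an $M$-generic filter in $W$. Every element of $W$ is $M[h]$-definable for some $M$-generic $h$ on a small poset of $V$.*
2. *$V[G]$ is a $Coll(\omega,<\kappa)$-extension of $M$. Hence $W$ is also the Solovay model over $M$, and $M$-definable subsets of $M$ belong to $M$. If a statement with parameters in $M$ holds of an $M$-generic $g\subseteq\mathbb P$, then it holds of all $M$-generic filters containing some $p\in g$.*
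3. *If for every $M$-generic $g\subseteq\mathbb P$ there is an $M[g]$-definable $x$ with $\varphi(g,x)$, where $\varphi$ has parameters in $M$, then there is an $M$-definable function $g\mapsto x_g$ with $\varphi(g,x_g)$.*

For (3), well-order in $M$ a large enough set of pairs consisting of a formula and a name for its parameter. For each $g$, use the first pair that works.

By (2), everything we prove over $V$ also holds over every small extension.

### 2.2 The Topos $\mathbf{LVD}$

In $W$, the light site consists of the closed subsets of $2^\omega$, with finite jointly surjective covers. A sheaf on it extends canonically to the Stone space of any countable Boolean algebra. Since covers are finite, the elementary sheaf theory of this site needs no choice.

The light site is an internal site in the Grothendieck topos $\mathbf{VD}$ of [BB, §3.2], and $\mathbf{LVD}$ is its category of internal sheaves. Thus $\mathbf{LVD}$ is a Grothendieck topos [Joh, C2.4–C2.5]. Images, and limits and colimits of diagrams in $V$, are computed in it as they are in $W$.

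**Definition 2.3.** For a small Stone space $S\in V$, let $S^\sharp$ be the Stone space in $W$ of the algebra $\mathrm{Clop}(S)$, which is countable there.

This functor preserves finite limits and covers. It therefore extends to the inverse image functor $\sharp\colon\mathbf{Pyk}\to\mathbf{LVD}$ of a geometric morphism $\gamma$. The functors $\Lambda$ and $X\mapsto X^\sharp(*)$ both preserve colimits, and they agree on Stone spaces by [BB, §3.3.2]. This proves Theorem A(1).

A subobject $Z$ of a Stone space $S$ is the directed union of the closed sets $C\subseteq Z$. Since covers are finite, it follows that:

$$\text{a map from a light profinite set to }S^\sharp\text{ lands in }Z^\sharp\text{ only if it lands in some such }C^\sharp.\tag{2.1}$$

We also write $\sharp$ for the corresponding functor on $\mathbf{Pyk}^M$.

**Definition 2.4.** A light condensed set $X\in W$ is **presented over** $M$ if there are $Y\in\mathbf{Pyk}^M$ and an $M$-definable isomorphism $X\cong Y^\sharp$.

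If $X$ is presented over $M$, then it is presented over every larger small extension. To see this, write $Y$ as a colimit of Stone spaces and reinterpret that diagram.

**Lemma 2.5.** *$X$ is well-presented if and only if it is presented over some small extension.*

*Proof.* Every $Y\in\mathbf{Pyk}^M$ has a presentation in $M$, and this gives a well-orderable presentation of $Y^\sharp$. Conversely, a well-ordered presentation is coded by a set of ordinals. Choose $M$ over which this set and the map to $X$ are definable. The set belongs to $M$, where it presents the required $Y$. ∎

### 2.3 Families and Cubes

**Definition 2.6.** A **family** is an open continuous map $E\to B$ of small extremally disconnected Stone spaces in $V$, with $B\neq\varnothing$. Let $\mathrm{Gen}(B)\subseteq B^\sharp$ be the set of $V$-generic ultrafilters, and let $E^g$ be the fibre of $E^\sharp$ over $g$. Put
$$U(E/B)=\coprod_{g\in \mathrm{Gen}(B)}E^g\ \in\mathbf{LVD}.$$

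There is a natural map $U(E/B)\to E^\sharp$, which is an isomorphism when $B$ is a point. A morphism $U(E/B)\to X$ is a $V$-definable family of maps $E^g\to X$.

We use the standard dictionary for two-step iterations. The algebra $\mathrm{Clop}(E^g)=\mathrm{Clop}(E)/g$ belongs to $V[g]$ and is complete there. The algebra $\mathrm{Clop}(E)$ is the algebra of names for its elements. Every name for a small complete Boolean algebra arises in this way.

To **shrink** $B$ is to replace it by a nonempty clopen subset $p$, and $E$ by the preimage $E|p$. Our hypotheses will always be inherited under shrinking. So a conclusion that holds after shrinking holds for a dense set of $p$.

**Definition 2.7.** Let $E\to B$ be a family and let $Q_1,\dots,Q_m$ be nonempty small extremally disconnected spaces. The associated **cube** is given, for $J\subseteq\{1,\dots,m\}$, by
$$E_J=\mathscr A\Big(E\times\prod_{j\in J}Q_j\Big),\qquad B_J=\mathscr A\Big(B\times\prod_{j\in J}Q_j\Big),\qquad U_J=U(E_J/B_J).$$

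The generic points of $B_J$ are the mutually generic tuples $(g,h_J)$. The fibre of $E_J$ over such a tuple is the Stone space of the completion of $\mathrm{Clop}(E^g)$ computed in $V[g,h_J]$. In particular, $U_J\to U_\varnothing$ is an epimorphism. Boxes are dense in $\mathrm{Clop}(B_J)$, so any shrinking of $B_J$ can be refined by shrinking $B$ and the $Q_j$.

**Lemma 2.8.** *The map $E_{12}\to E_1\times_EE_2$ is surjective.*

*Proof.* Let $a\subseteq E_1$ and $b\subseteq E_2$ be clopen sets whose images in $E$ meet. These images are clopen. We can therefore find a nonempty box $d\times q_1$ below $a$ with $d$ inside the image of $b$, and then a nonempty box $d'\times q_2$ below $b$ with $d'\subseteq d$. The box $d'\times q_1\times q_2$ lies below the preimages of both $a$ and $b$. The lemma follows by compactness. ∎

We will combine this with the following observation, valid in any topos:

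> **Gluing.** If $T_1,T_2\to S$ are epimorphisms and two maps $T_i\to X$ agree on $T_1\times_ST_2$, then both factor through a single map $S\to X$.

Indeed, the two pullbacks of the first map to $T_1\times_ST_1$ agree on the cover $T_1\times_ST_1\times_ST_2$. So the first map descends, and its descent pulls back to the second.

**Lemma 2.9.** *Let $X\to U(E/B)$ be an epimorphism in $\mathbf{LVD}$. After shrinking $B$, there is $Q_1$ such that $U_1\to U(E/B)$ lifts to $X$.*

*Proof.* Fix $g\in \mathrm{Gen}(B)$. In $W$ there is a light cover $T\to E^g$ with a lift $T\to X$. Choose $Q_1$ and a $V[g]$-generic $h\in Q_1^\sharp$ such that these data are $V[g,h]$-definable. The cover is then coded in $V[g,h]$.

By projectivity in $V[g,h]$, the absolute of $E^g$ computed there lifts to $T$. So the fibre of $U_1$ over $(g,h)$ has a $V[g,h]$-definable lift to $X$. By Fact 2.2(2), after shrinking $B$ and $Q_1$ this holds for every generic pair. Fact 2.2(3) assembles the lifts into a morphism. ∎

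## 3 The Equivalence

### 3.1 $\sharp$ is Fully Faithful

Fix a family $E\to B$ and write $U=U(E/B)$. For $Y\in\mathbf{Pyk}$ and $y\in Y(E)$, let $y_U$ denote the composite $U\to E^\sharp\to Y^\sharp$.

**Proposition 3.1.**

1. *If $y_U=y'_U$, then $y=y'$ after shrinking $B$.*
2. *After shrinking $B$, any given morphism $\sigma\colon U\to Y^\sharp$ is of the form $y_U$.*

*Proof.* (1) Let $Z\subseteq E$ be the equaliser of $y$ and $y'$. Each $E^g$ lands in $Z^\sharp$. By (2.1) and Fact 2.2(2), after shrinking $B$ there is one closed set $C\subseteq Z$ with $E^g\subseteq C^\sharp$ for all $g\in\mathrm{Gen}(B)$.

Suppose $C\ne E$, and take a generic point of $E^\sharp$ in a clopen set disjoint from $C$. Since $E\to B$ is open, this point lies over a generic point of $B^\sharp$. This is a contradiction, so $C=E$.

(2) Choose an epimorphism $\coprod_\alpha T_\alpha\to Y$ from a coproduct of Stone spaces. By Lemma 2.9, after shrinking, the restriction of $\sigma$ to some $U_1$ lifts to $\coprod_\alpha T_\alpha^\sharp$. Each fibre of $U_1$ maps into a finite subcoproduct. After shrinking $B$ and $Q_1$, one finite subcoproduct $T$ works for all fibres.

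On the fibre over $(g,h)$, the lift is dual to a homomorphism $\mathrm{Clop}(T)\to\mathrm{Clop}(E_1)/(g,h)$. This is $V[g,h]$-definable and so belongs to $V[g,h]$. A name for it is a homomorphism $\mathrm{Clop}(T)\to\mathrm{Clop}(E_1)$ in $V$. We obtain $y_1\in Y(E_1)$ inducing $\sigma|U_1$.

Take a second copy $Q_2$ of $Q_1$, with the corresponding $y_2\in Y(E_2)$. The pullbacks of $y_1$ and $y_2$ to $E_{12}$ both induce $\sigma|U_{12}$. By (1) they are equal after shrinking $B$, $Q_1$ and $Q_2$. By Lemma 2.8 and gluing, they come from some $y\in Y(E)$. Finally $y_U=\sigma$, since the two agree on the cover $U_1$. ∎

**Corollary 3.2.** *The functor $\sharp$ is fully faithful.*

*Proof.* A point cannot be shrunk. Taking $B$ to be a point shows that $Y(E)\to\mathbf{LVD}(E^\sharp,Y^\sharp)$ is bijective. Thus the unit $Y\to\gamma_*Y^\sharp$ is an isomorphism. ∎

### 3.2 Compactifying a Generic Family

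A well-presented object need not come with any definable map from a Stone space. We produce such maps by extending a generic family across its non-generic fibres.

**Lemma 3.3.** *Let $X\in\mathbf{LVD}$ be well-presented and let $\sigma\colon U(E/B)\to X$ be a morphism. After shrinking $B$, it extends to a morphism $E^\sharp\to X$.*

*Proof.* By Lemma 2.5 and Fact 2.2(2), there is $Q$ such that $X$ is presented over $V[h]$ for every $h\in\mathrm{Gen}(Q)$.

For such an $h$, let $\hat E^h\to\hat B^h$ be the absolute of $E\to B$ computed in $V[h]$, viewed in $W$. Equivalently, $\hat E^h$ is the fibre of $\mathscr A(E\times Q)^\sharp$ over $h$. This is a family over $V[h]$. Let $U^h$ be the coproduct of its fibres over the $V[h]$-generic points. There is a natural map $U^h\to U(E/B)$. We use the same notation with a mutually generic pair $h_1h_2$ in place of $h$.

Apply Proposition 3.1(2) over $V[h]$, noting that $\mathrm{Clop}(B)$ is dense in $\mathrm{Clop}(\hat B^h)$. After shrinking $B$, we get a $V[h]$-definable map
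$$\tau_h\colon\hat E^h\to X$$
which agrees with $\sigma$ on $U^h$. By Fact 2.2(2) and (3), we may shrink $Q$ so that the same shrinking of $B$ works for all $h$, and $h\mapsto\tau_h$ is $V$-definable.

Let $h_1,h_2$ be mutually generic. Then $\tau_{h_1}$ and $\tau_{h_2}$ pull back to two $V[h_1,h_2]$-definable maps $\hat E^{h_1h_2}\to X$. Since $X$ is presented over $V[h_1,h_2]$, Corollary 3.2 over that model identifies them with two sections of a pyknotic set. They agree on $U^{h_1h_2}$, so by Proposition 3.1(1) they are equal after shrinking $B$. By Fact 2.2(2), there are nonempty clopen sets $q_1,q_2\subseteq Q$ such that they are equal for all mutually generic $h_1\in q_1^\sharp$ and $h_2\in q_2^\sharp$.

Applying $\sharp$ to Lemma 2.8 and taking fibres shows that
$$\hat E^{h_1h_2}\to\hat E^{h_1}\times_{E^\sharp}\hat E^{h_2}$$
is surjective. By gluing, $\tau_{h_1}$ and $\tau_{h_2}$ descend to one map $\tau\colon E^\sharp\to X$.

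This map is determined by $h_1$ alone, and also by $h_2$ alone. Any two choices of $h_1$ have a common mutually generic partner $h_2$. So $\tau$ depends on neither, and is $V$-definable.

Finally, given $g\in\mathrm{Gen}(B)$, choose $h_1\in q_1^\sharp$ generic over $V[g]$. The fibre of $U^{h_1}$ over $g$ covers $E^g$, and $\tau$ agrees with $\sigma$ on that fibre. Hence $\tau$ extends $\sigma$. ∎

**Lemma 3.4.** *Every well-presented $X\in\mathbf{LVD}$ admits an epimorphism $Y^\sharp\to X$ with $Y\in\mathbf{Pyk}$.*

*Proof.* Let $Y$ be the coproduct of the spaces $E$, indexed by all morphisms $E^\sharp\to X$ with $E$ small and extremally disconnected. We show that any section $s\colon T\to X$ in $W$ lifts to $Y^\sharp$ on a cover.

The section is $V[g]$-definable for some $B$ and $g\in\mathrm{Gen}(B)$. Replacing $T$ by its absolute in $V[g]$, we may assume that $T=E^g$ for a family $E\to B$. By Fact 2.2(2), after shrinking $B$ around $g$, the definition of $s$ defines a morphism $\sigma\colon U(E/B)\to X$ with $\sigma_g=s$. By Lemma 3.3, $\sigma$ extends to $(E|p)^\sharp$ for a dense set of $p$. One of these $p$ belongs to $g$, so $s$ factors through $Y^\sharp$. ∎

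### 3.3 Proof of Theorem A

(2) By Corollary 3.2 and Lemma 2.5, only essential surjectivity remains. Let $X$ be well-presented, and choose an epimorphism $Y_0^\sharp\to X$.

Suppose $X$ is presented over $M$. By Corollary 3.2 over $M$, this epimorphism comes from $\mathbf{Pyk}^M$. Hence $R=Y_0^\sharp\times_XY_0^\sharp$ is also presented over $M$, and Lemma 3.4 gives an epimorphism $Y_1^\sharp\to R$. Now $X$ is the coequaliser of two morphisms $Y_1^\sharp\rightrightarrows Y_0^\sharp$. Both come from $\mathbf{Pyk}$ by Corollary 3.2, and $\sharp$ preserves their coequaliser.

(3) A presentation by fewer than $\kappa$ Stone spaces becomes countable in $W$. Conversely, suppose $Y^\sharp$ is countably presented, and choose an epimorphism $\coprod_\alpha T_\alpha\to Y$. Countably many of the $T_\alpha^\sharp$ cover $Y^\sharp$. By the $\kappa$-chain condition, their indices lie in a small set of $V$.

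The corresponding subcoproduct $Y_0$ covers $Y$, because the faithful functor $\sharp$ reflects epimorphisms. The subobject $Y_0\times_YY_0\subseteq Y_0\times Y_0$ is a union of closed subsets of the spaces $T_\alpha\times T_\beta$. There are fewer than $\kappa$ of these, as $\kappa$ is inaccessible. ∎

## 4 Amalgamating Ultrafilters

### 4.1 Filling Cycles

Let $\mathbb P$ be a small poset and let $\dot{\mathbb Q}_1,\dots,\dot{\mathbb Q}_m$ be $\mathbb P$-names for nonempty small posets, all in $V$. Let $N$ be either $V$ or $V[G]$. For $J\subseteq I=\{1,\dots,m\}$, let $X_J$ be the compact space of ultrafilters in $N$ on the algebra
$$RO\Big(\mathbb P*\prod_{j\in J}\dot{\mathbb Q}_j\Big)^V.$$
We call the elements of $J$ the **colours** of a point of $X_J$. Form the chain complex of ordinary abelian groups
$$C_k=\bigoplus_{|J|=k}\mathbb Z[X_J],\qquad 0\le k\le m,$$
whose differential is the alternating sum of the restriction maps. Let $\|\cdot\|$ be the $\ell^1$-norm. The complex is a direct sum of subcomplexes, one over each $s\in X_\varnothing$.

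**Theorem 4.1.** *There is a constant $c_m$, depending only on $m$, such that every cycle $z\in C_k$ with $k<m$ is of the form $\partial w$ with $\|w\|\le c_m\|z\|$.*

*Proof.* We use induction on $m$, the case $m=0$ being vacuous. Let $m\geq1$. We may assume that $z$ lies over a single point $s\in X_\varnothing$, and we work over $s$ throughout.

**Claim 4.1.1.** *For each colour $i$, we can write $z=\partial w+z'$, where $z'$ does not involve $i$, $\|w\|\le c_{m-1}\|z\|$ and $\|z'\|\le(1+mc_{m-1})\|z\|$.*

*Proof.* The chains not involving $i$ form a subcomplex. Up to signs and a shift by one, the quotient is the complex associated with the poset $\mathbb P*\dot{\mathbb Q}_i$ and the remaining $m-1$ names. The image of $z$ there is zero if $k=0$, and otherwise is a cycle of degree $k-1<m-1$. Fill it using the inductive hypothesis, and regard the filling as a chain $w\in C_{k+1}$. ∎

A **box** is a tuple $q=(\dot q_i)_{i\in I}$ of names for conditions. Let $X_J^q\subseteq X_J$ consist of the ultrafilters containing $(1,(\dot q_j)_{j\in J})$. These are the spaces obtained by replacing each $\dot{\mathbb Q}_i$ by its part below $\dot q_i$. In particular, the restriction maps between them are surjective, and $X^q_\varnothing=X_\varnothing$.

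**Claim 4.1.2.** *There is $c$, depending only on $m$, such that for each box $q$ we can write $z=\partial w_q+z_q$, with $z_q$ supported on the spaces $X_J^q$ and $\|w_q\|,\|z_q\|\le c\|z\|$.*

*Proof.* Use Claim 4.1.1 to remove colour $1$. The resulting cycle lies in the subcomplex in which colour $1$ is restricted to $\dot q_1$. Inside that subcomplex, use Claim 4.1.1 to remove colour $2$. The new cycle may involve colour $1$ again, but only below $\dot q_1$. So it lies in the subcomplex in which both colours are restricted. Continue through all $m$ colours. ∎

Let $\Phi$ be a finite subset of $RO(\mathbb P*\prod_{i\in I}\dot{\mathbb Q}_i)$, and view its members as $\mathbb P$-names for regular open subsets of $\prod_i\dot{\mathbb Q}_i$. By the maximum principle, there is a box $q=q_\Phi$ which is forced to lie below or be disjoint from each of them. Thus for each $R\in\Phi$ there is $r\in RO(\mathbb P)$ with
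$$R\wedge q=r\wedge q.$$
It follows that all points of $X_I^q$ over $s$ agree on $\Phi$. Choose one of them, $x_\Phi$. Every point of $X_J^q$ over $s$ extends to $X_I^q$. So it agrees with $x_\Phi|J$ on those members of $\Phi$ that belong to the algebra for $J$.

Fix an ultrafilter on the set of all $\Phi$ which contains each set $\{\Phi: R\in\Phi\}$. Write $w_{q_\Phi}$ and $z_{q_\Phi}$ as signed sums of at most $c\|z\|$ points. On a set in the ultrafilter, the following finite data are constant:

- the number of terms;
- their signs and colours;
- the way the terms cancel in the equation $z=\partial w_{q_\Phi}+z_{q_\Phi}$.

Taking the limit of each term in the compact spaces $X_J$, we obtain
$$z=\partial w+z_\infty,\qquad \|w\|,\|z_\infty\|\le c\|z\|.$$
Let $x=\lim x_\Phi$. By the choice of the boxes, each term of $z_{q_\Phi}$ with colour set $J$ converges to $x|J$. So $z_\infty$ is a cycle in the span of the points $x|J$. This span is the augmented chain complex of a nonempty simplex. Coning at a vertex fills $z_\infty$ without increasing the norm, and we may take $c_m=2c$. ∎

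The spaces $E_J$ of Definition 2.7 are the case in which the $\dot{\mathbb Q}_i$ are check names. With $N=V[G]$ we get the spaces $E_J^\sharp$.

**Corollary 4.2.** *Let $F_i\subseteq Q_i^\sharp$ be nonempty finite sets. The conclusion of Theorem 4.1 holds for the subcomplex spanned by those points of the $E_J^\sharp$ whose $Q_j$-coordinate lies in $F_j$ for each $j\in J$.*

*Proof.* Apply Theorem 4.1 with each $Q_i$ replaced by a clopen neighbourhood of $F_i$. As these neighbourhoods shrink, take a limit of the fillings term by term, as above. The $Q_i$-coordinates of the limit points lie in $F_i$. ∎

### 4.2 From Points to Sheaves

Write $\mathbb Z_S[X]$ for the free abelian group on $X\to S$ in the slice topos over $S$. The next lemma holds both in $\mathbf{Pyk}$ and for light condensed sets in $W$.

**Lemma 4.3.** *Let $X,X',T$ be Stone spaces over $S$. Let $\partial\colon\mathbb Z_S[X']\to\mathbb Z_S[X]$ be given, on each piece of a finite clopen partition of $X'$, by a signed sum of maps over $S$. Let $z$ be a signed sum of maps $T\to X$ over $S$.*

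*Suppose there is $l$ such that, for each $t\in T$, the chain $z(t)$ is the boundary of a chain of norm at most $l$ lying over the same point of $S$. Then $z$ is a boundary on a cover of $T$.*

*Proof.* Fix the following finite data: a number $n\le l$; signs $\epsilon_1,\dots,\epsilon_n$; a piece of the partition for each variable $y_1,\dots,y_n$; and a pairing of terms of opposite sign in the expansion of $z-\partial\sum_i\epsilon_i[y_i]$.

The tuples $(t,y_1,\dots,y_n)$ for which all paired terms coincide form a closed subset of $T\times_SX'\times_S\dots\times_SX'$. On this closed set, $z=\partial\sum_i\epsilon_i[y_i]$ as sections. There are finitely many choices of the data, and by hypothesis the resulting closed sets cover $T$. ∎

**Proposition 4.4.** *For a cube as in Definition 2.7, with $U=U_\varnothing$, the complexes with terms*
$$\bigoplus_{|J|=k}\mathbb Z_E[E_J]\quad\text{in }\mathbf{Pyk}/E,\qquad\qquad\bigoplus_{|J|=k}\mathbb Z_U[U_J]\quad\text{in }\mathbf{LVD}/U$$
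*are exact in all degrees $k<m$.*

*Proof.* Sections of a free abelian sheaf are locally signed sums of maps. The first assertion therefore follows from Theorem 4.1 and Lemma 4.3.

For the second we work in $W$. Let $z$ be a cycle of degree $k<m$ over a light profinite set $T\to U$. After passing to a cover, we may assume that $T$ maps to a single $E^g$, and that $z$ is a signed sum of maps to the fibres over finitely many generic tuples $(g,\eta)$. Let $\Delta$ be the finite set of these $\eta$ and all their subtuples.

Choose $(h_1^*,\dots,h_m^*)$ generic for $\prod_iQ_i$ over a small extension containing $g$ and $\Delta$. For $\eta\in\Delta$, let $F_i(\eta)$ consist of $h_i^*$ and the entry of $\eta$ of colour $i$, if there is one. Every selection from these sets, together with $g$, is mutually generic.

Fix $s\in E^g$, and let $K(\eta)$ be the part over $s$ of the complex in Corollary 4.2 for the sets $F_i(\eta)$. By the previous paragraph, $K(\eta)$ is spanned by points of the $U_J$. Also $K(\eta')\subseteq K(\eta)$ whenever $\eta'$ is a subtuple of $\eta$.

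We now use the acyclic carrier argument. For points $x$ of degree $j\le k$ lying over $s$ and over some $\eta\in\Delta$, we define $H(x)\in K(\eta)$ by induction on $j$ so that
$$\partial H(x)=x-H(\partial x).$$
The right side is a cycle of degree $j<m$ in $K(\eta)$, so Corollary 4.2 provides $H(x)$. Inductively, $\|H(x)\|$ is bounded in terms of $m$ alone. Only finitely many values of $H$ are needed for any given cycle.

For $t\in T$ over $s$, we get $z(t)=\partial H(z(t))$. The norms of these fillings are bounded independently of $t$. The fillings are supported on a fixed finite union of fibres of the $U_J$, which is a light profinite set. Lemma 4.3 now applies. ∎

## 5 All Cohomology is Preserved

### 5.1 Extremally Disconnected Spaces Remain Acyclic

**Theorem 5.1.** *Let $A$ be an abelian group in $\mathbf{Pyk}/Z$ for some pyknotic set $Z$. For every family $E\to B$ equipped with a map $E\to Z$, and every $n>0$,*
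$$H^n(U(E/B),A^\sharp)=0.$$

*Proof.* We use induction on $n$, for all families simultaneously. Put $U=U(E/B)$ and let $\xi\in H^n(U,A^\sharp)$. It suffices to kill $\xi$ by shrinking $B$, since $U$ is the coproduct of its restrictions to the members of any maximal antichain.

The class $\xi$ vanishes on some cover of $U$. By Lemma 2.9, after shrinking it vanishes on $U_1$ for some $Q_1$. Form the cube on $m=n+2$ copies of $Q_1$, and put
$$\mathcal C_k=\bigoplus_{|J|=k}\mathbb Z_U[U_J],\qquad \mathcal I_k=\mathrm{im}(\mathcal C_{k+1}\to \mathcal C_k).$$
By Proposition 4.4, $\mathcal I_0=\mathbb Z_U$, and there are short exact sequences
$$0\to\mathcal I_k\to \mathcal C_k\to\mathcal I_{k-1}\to0\qquad(1\le k\le n+1).$$

The class $\xi\in\mathrm{Ext}^n(\mathcal I_0,A^\sharp)$ vanishes on $\mathcal C_1$. For $2\le k\le n$, we have $\mathrm{Ext}^{n-k+1}(\mathcal C_k,A^\sharp)=0$ by the inductive hypothesis applied to the families $E_J\to B_J$. Hence $\xi$ is the image of a homomorphism $\mathcal I_n\to A^\sharp$ under the iterated connecting map. Such a homomorphism is a cocycle
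$$u=(u_J)_{|J|=n+1},\qquad u_J\in A^\sharp(U_J).$$
If $u$ is a coboundary, the homomorphism extends to $\mathcal C_n$, and $\xi=0$. This description is compatible with shrinking $B$ and the $Q_i$.

There are only finitely many $J$. By Proposition 3.1(2), after finitely many shrinkings each $u_J$ is induced by a map $a_J\colon E_J\to A$ in $\mathbf{Pyk}$. By Proposition 3.1(1), after finitely many more, the $a_J$ are maps over $Z$ and satisfy the cocycle identity on $E_{\{1,\dots,m\}}$.

The first complex in Proposition 4.4 is exact in degrees at most $n+1$. Its terms are projective, because the $E_J$ are extremally disconnected. It therefore splits in that range, and $(a_J)$ is a coboundary. Applying $\sharp$ and restricting to the $U_J$ shows that $u$ is a coboundary. ∎

### 5.2 Proof of Theorem B

A topos is **replete** if the limit of every tower of epimorphisms maps epimorphically to each term. We use two facts about replete topoi. Every complex is the derived limit of its truncations $\tau^{\ge -n}$ [BS, Proposition 3.3.3]. Postnikov towers converge in the associated hypercomplete $\infty$-topos [MR, Theorem A].

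The topos $\mathbf{Pyk}$ is replete, and so is $\mathbf{LVD}$. Indeed, by $DC$ in $W$, a section of one term of a tower lifts successively along a tower of light covers, and the limit of these covers is again a light cover.

**Derived categories.** Take $B$ to be a point in Theorem 5.1. Together with Corollary 3.2, this gives $R\gamma_*A^\sharp\simeq A$ for every pyknotic abelian group $A$. By the hypercohomology spectral sequence, the unit $K\to R\gamma_*K^\sharp$ is an isomorphism for every bounded below complex $K$. It is then an isomorphism for every $K$, since $\sharp$ commutes with truncation and $R\gamma_*$ commutes with derived limits. Thus $\sharp$ is fully faithful.

Suppose $L\in D(\mathbf{Ab}_{\mathbf{LVD}})$ has well-presented cohomology. By Theorem A, $H^i(L)\cong A_i^\sharp$ for pyknotic abelian groups $A_i$. If $L$ is bounded below, the same spectral sequence gives $H^i(R\gamma_*L)=A_i$. For general $L$, this follows by passing to the limit of the truncations: the towers of cohomology sheaves are eventually constant, and products in $\mathbf{Ab}_{\mathbf{Pyk}}$ are exact. So the counit $(R\gamma_*L)^\sharp\to L$ is an isomorphism.

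**$\infty$-topoi.** We must show that $X(E)\to\mathrm{Map}(E^\sharp,X^\sharp)$ is an equivalence for each hypersheaf $X$ and each extremally disconnected $E$. By convergence of Postnikov towers, we may assume that $X$ is $n$-truncated. We use induction on $n$, the case $n=0$ being Corollary 3.2.

For $n\geq1$, compare the fibres over a point of $(\tau_{\le n-1}X)(E)$. They are the spaces of sections of an $n$-gerbe over $E$ and of its image over $E^\sharp$. Since $E$ is projective, the gerbe has a section. It is therefore $K(A,n)$ for a group $A$ over $E$, which is abelian if $n\ge2$. In the abelian case, Theorem 5.1 and Corollary 3.2 show that the two spaces have the same homotopy groups.

For $n=1$, it remains to show that every $A^\sharp$-torsor $\mathcal T$ over $E^\sharp$ is trivial. By Lemma 2.9, $\mathcal T$ has a $V[h]$-definable section over some cover $\hat E^h\to E^\sharp$. So $\mathcal T$ is the coequaliser of two $V[h]$-definable maps
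$$\hat E^h\times_{E^\sharp}\hat E^h\times_{E^\sharp}A^\sharp\rightrightarrows\hat E^h\times_{E^\sharp}A^\sharp.$$
By Corollary 3.2 over $V[h]$, it is presented over $V[h]$. By Theorem A, the map $\mathcal T\to E^\sharp$ then comes from an epimorphism onto $E$ in $\mathbf{Pyk}$, and this has a section. ∎

## 6 Working in the Solovay Model

### 6.1 Bare Sets Are Not Enough

**Proposition 6.1.** *No geometric morphism from a Boolean topos to $\mathbf{Pyk}$ has a fully faithful inverse image functor.*

*Proof.* Suppose $f^*$ is fully faithful, and let $Z\subseteq X$. The subobject $f^*Z$ is classified by a map $f^*X\to2=f^*2$. This comes from a map $X\to2$, which classifies $Z$ because $f^*$ is conservative. So every subobject in $\mathbf{Pyk}$ is complemented. This fails for $\{\infty\}\subseteq\mathbb N\cup\{\infty\}$. ∎

The same example answers [BB, Question 6.4], which asks whether the functor $i^*$, restricting a pyknotic set to open maps, preserves integral cohomology. It does not, already in degree zero. Send $f\colon E\to\mathbb N\cup\{\infty\}$ to the indicator function of the interior of $f^{-1}(\infty)$. This interior is clopen, and the assignment is natural for open maps. It is not induced by a continuous function on $\mathbb N\cup\{\infty\}$. Theorem B shows that the statement becomes true, for all coefficients, with $\sharp$ in place of $i^*$.

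### 6.2 From Light to Pyknotic $\mathrm{Ext}$

Write $\mathrm{Ext}_W$ for Yoneda $\mathrm{Ext}$ in the category of *all* light condensed abelian groups of $W$, with no definability requirement.

**Corollary 6.2.** *For pyknotic abelian groups $A,A'$ there is a natural spectral sequence*
$$E_2^{pq}=H^p\big(\mathbf{VD},\mathrm{Ext}^q_W(A^\sharp,A'^\sharp)\big)\Longrightarrow\mathrm{Ext}^{p+q}_{\mathbf{Pyk}}(A,A').$$
*In particular, if $\mathrm{Ext}^q_W(A^\sharp,A'^\sharp)=0$ for all $q\le n$, then $\mathrm{Ext}^n_{\mathbf{Pyk}}(A,A')=0$.*

*Proof.* Push $R\underline{\mathrm{Hom}}(A^\sharp,A'^\sharp)$ forward along $\mathbf{LVD}\to\mathbf{VD}$. By Theorem B, the hypercohomology of the resulting complex is $\mathrm{Ext}^*_{\mathbf{Pyk}}(A,A')$.

The objects $\mathrm{Gen}(Q)$ generate $\mathbf{VD}$. The $q$-th cohomology sheaf of the complex is associated with the presheaf
$$\mathrm{Gen}(Q)\mapsto\mathrm{Ext}^q_{\mathbf{LVD}/\mathrm{Gen}(Q)}(A^\sharp,A'^\sharp),$$
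whose elements are represented by $V$-definable families of Yoneda extensions. Every Yoneda extension in $W$, and every equivalence between two of them, is $V[h]$-definable for some $h$. By Fact 2.2(2), it belongs to such a family. So this sheaf is $\mathrm{Ext}^q_W(A^\sharp,A'^\sharp)$. ∎

For an example, let $P=\mathbb Z[\mathbb N\cup\{\infty\}]/\mathbb Z[\infty]$. This group is projective in the light setting but not in $\mathbf{Pyk}$. The usual proof of its projectivity [RC, §2] works in $ZF+DC$. The spectral sequence therefore degenerates, and for all $n$ and $A$,
$$\mathrm{Ext}^n_{\mathbf{Pyk}}(P,A)\cong H^n\big(\mathbf{VD},\{\text{null sequences in }A^\sharp\}\big).$$
Every pyknotic extension of $P$ splits in $W$, and the only obstruction is to choosing a splitting definably.

### 6.3 Compact Spaces and Choice

**Corollary 6.3.**

1. *Every $V$-definable compact metrisable space in $W$ is $V$-definably homeomorphic to the interpretation of a compact Hausdorff space of $V$.*
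2. *In $W$, every $\mathbb R$-indexed family of nonempty well-presented light condensed sets has a choice function. This applies in particular to families of second countable locally compact Hausdorff spaces.*

*Proof.* (1) The space is countably presented, so it is $Y^\sharp$ for some $Y\in\mathbf{Pyk}$. By compactness, and since $\sharp$ reflects epimorphisms, a single Stone space $S$ covers $Y$. The relation $R=S\times_YS$ has $R^\sharp$ closed, so $R$ is closed by (2.1) and conservativity of $\sharp$. The given space is thus $S^\sharp/R^\sharp$, the interpretation of $S/R$.

(2) Let the family $(X_r)_{r\in\mathbb R}$ be $M$-definable. Each $M[r]$ is a small extension. By Theorem A over $M[r]$, the object $X_r$ comes from a nonempty object of $\mathbf{Pyk}^{M[r]}$, which has a point. So $X_r$ has a point definable from $r$ and a parameter in $M$. Choose the first such definition in a well-order belonging to $M$. ∎

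For countable discrete sets, (2) is [BB, Proposition 5.2].

## 7 Concluding Remarks

Theorem B identifies the essential image of $\sharp$ on derived categories, but on $\infty$-topoi it gives only full faithfulness. The first case that we have not treated is that of gerbes with nonabelian band.

**Question 7.1.** Does every object of the hypercomplete $\infty$-topos of $\mathbf{LVD}$ with well-presented homotopy sheaves come from a pyknotic anima?

The functor $\sharp$ need not preserve infinite products. It sends the profinite module $\varprojlim_i\mathbb Z_p[S_i]$ to the same limit computed in $W$. So the free modules of the solid $p$-adic analytic ring go to their light counterparts, which bears on [BB, Question 6.2]. By contrast, $\prod_\omega\mathbb Z$ goes to its subgroup of sequences bounded by a ground model function.

**Question 7.2.** Is there an intrinsic description, in $W$, of the light condensed groups that arise from solid abelian groups?

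## References

[BB] N. Bannister and D. Basak, *Condensed sets and the Solovay model*, arXiv:2602.09283.

[BH] C. Barwick and P. Haine, *Pyknotic objects, I. Basic notions*, arXiv:1904.09966.

[BLS] J. Bergfalk, C. Lambie-Hanson and J. Šaroch, *Whitehead's problem and condensed mathematics*, arXiv:2312.09122.

[BS] B. Bhatt and P. Scholze, *The pro-étale topology for schemes*, Astérisque 369 (2015), 99–201.

[Jech] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[Joh] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.

[Kan] V. Kanovei, *On effective $\sigma$-boundedness and $\sigma$-compactness*, arXiv:1110.0919.

[LZ] P. Larson and J. Zapletal, *Geometric Set Theory*, American Mathematical Society, 2020.

[MR] S. Mondal and E. Reinecke, *On Postnikov completeness for replete topoi*, arXiv:2210.14146.

[RC] J. E. Rodríguez Camargo, *Notes on solid geometry*, arXiv:2603.03012.

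[Sch1] P. Scholze, *Lectures on condensed mathematics* (joint work with D. Clausen), arXiv:2605.03658.

[Sch2] P. Scholze, *Lectures on analytic geometry* (joint work with D. Clausen), arXiv:2605.03655.

[Sol] R. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.

[Zap] J. Zapletal, *Interpreter for topologists*, J. Log. Anal. 7 (2015).
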